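\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Do}{\mathring{\mathbb{D}}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LK}{\mathcal{L}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Spin random fields without Kac--Rice]{Expected geometry and topology of spin random fields without the Kac--Rice formula}
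\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario, Marinucci, Rossi and Stecconi described the asymptotics of the expected Lipschitz--Killing curvatures and Betti numbers of the singularities of Gaussian spin fields with a scaling limit. We give a short proof of their theorem, which uses neither the Kac--Rice formula nor Morse theory. It rests on one moment bound for numbers of connected components, obtained by replacing the field with its Taylor polynomials on small cubes. We need the limiting covariances to be nonzero, and we show by an example that the theorem is false without this condition.
\end{abstract}
\maketitle

\section{Introduction and Motivations}

Spin functions, which go back to Newman and Penrose \cite{NP}, are sections of the tensor powers $\mathcal T^{\otimes s}$ of the tangent bundle of $S^2$. Their Gaussian versions \cite{GeM,BR} are the standard model for the polarization of the Cosmic Microwave Background. The main theorem of Lerario, Marinucci, Rossi and Stecconi \cite{LMRS} concerns the set of points where the jet of such a field satisfies a semialgebraic condition, for instance an excursion set or a set of critical points. Under a scaling assumption, it gives the asymptotics of the expected Lipschitz--Killing curvatures of this set and the order of its expected Betti numbers. Exact formulas for related excursion sets in $SO(3)$ were later found in \cite{PS}.

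The proof in \cite{LMRS} is the only one we know. It adjoins auxiliary random waves and uses a semialgebraic stratified Morse theory for jets, adapted from \cite{LS24}, to express or bound each functional by a weighted count of points. The counts are evaluated with the generalized Kac--Rice formula of \cite{St}. One must then pass to the limit in integrals of degenerate Gaussian densities over varying semialgebraic sets; the proofs of the two statements needed for this are deferred to a separate work.

Our starting point is that no formula for the expectations is needed. On a small cap the functionals converge in law for soft reasons, so only their uniform integrability is at stake. We obtain it directly, for all of them at once, from Proposition \ref{prop:moments}.

\section{An Overview of the Main Results}

\subsection{Our Setting}
Let $R_a(t)$ be the rotation by $t$ about the axis $e_a$ of $\R^3$, and let $R(\varphi,\theta,\psi)=R_3(\varphi)R_2(\theta)R_3(\psi)$. We identify a section of $\mathcal T^{\otimes s}$ with its pullback $X\colon SO(3)\to\C$, which satisfies $X(gR_3(\psi))=e^{-is\psi}X(g)$. Our spin fields are smooth, centered, circularly symmetric Gaussian, and isotropic, so that
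\[
\E\big[X(g)\overline{X(gR(\varphi,\theta,\psi))}\big]=k(\theta)e^{is(\varphi+\psi)}
\]
with $k$ real and even. Let $\sigma_n=(\sigma_n^1,\dots,\sigma_n^N)$ consist of independent fields of this kind, with spins $s_n^j$, circular covariances $k_n^j$ and joint pullback $X_n\colon SO(3)\to\C^N$.

\begin{ass}[Scaling]\label{ass:scal}
There are $\rho_n\in(0,1]$ with $\rho_n\to0$ such that, for each $j$, $s_n^j\rho_n^2\to\beta^j\in\R$ and $k_n^j(\rho_n\,\cdot)\to k_\infty^j$ in $\mC^\infty([0,\pi])$.
\end{ass}

For $z=te^{i\varphi}$ put $g_z=R(\varphi,t,-\varphi)$. The chart $z\mapsto g_{\rho_nz}e_3$ maps the closed unit disk $\D$ onto a cap $B_n$ of radius $\rho_n$. The \emph{rescaled field} is $\xi_n(z)=X_n(g_{\rho_nz})$. By Lemma \ref{lem:limit} it converges in law to a field $\xi_\infty$ whose components are independent, with covariances
\begin{equation}\label{eq:cov}
k_\infty^j(|z-w|)\exp\big(\tfrac i2\beta^j\,\Im(z\bar w)\big).
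\end{equation}
Let $F_\infty\subset\mC^\infty(\D,\C^N)$ be the support of $\xi_\infty$. Let $\J$ be the real vector space of $r$-jets at $0$ of smooth maps $\C\to\C^N$, and let $V_n\subset\J$ be the support of $j_0^r\xi_n$.

\begin{defi}
A \emph{singularity type} is a closed set $\Sigma\subset\J$ with a finite semialgebraic Whitney stratification. It is \emph{intrinsic} if its strata are invariant under $f\mapsto U\cdot(f\circ\phi)$ for all germs $\phi$ of diffeomorphisms of $(\C,0)$ and all germs $U$ of smooth maps to $U(N)$. It is \emph{isotropic} if this holds whenever $\phi$ is a rotation and $U$ is constant and diagonal.
\end{defi}

Intrinsic types are the models of the stratified intrinsic sets $W$ of \cite[Section 5]{LMRS}. The larger isotropic class also describes intersections of excursion sets and conditions on covariant derivatives. For isotropic $\Sigma$ we put
\[
Z_W(\sigma_n)=\{ge_3:\ j^r_{w=0}X_n(gg_{\rho_nw})\in\Sigma\}\subset S^2 .
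\]
The condition depends only on $ge_3$, because replacing $g$ by $gR_3(\psi)$ rotates $w$ and multiplies the components by constant phases. For intrinsic $\Sigma$ this is the type-$W$ singularity of \cite{LMRS}.

\begin{ass}[Transversality]\label{ass:tr}
For every $n\in\N\cup\{\infty\}$, the subspace $V_n$ is transverse to the strata of $\Sigma$.
\end{ass}

In our chart $Z_W(\sigma_n)\cap B_n$ becomes $Z_n=Y_n^{-1}(\Sigma)\subset\D$, where
\[
Y_n(z)=j^r_{w=0}X_n(g_{\rho_nz}g_{\rho_nw}).
\]
Its limit will be $Z_\infty=Y_\infty^{-1}(\Sigma)$, where
\[
Y_\infty=\mathcal J\xi_\infty,\qquad \mathcal Jf(z)=j^r_{w=0}\big(e^{\frac i2\beta^j\Im(z\bar w)}f^j(z+w)\big)_{j\le N}.
\]
For intrinsic $\Sigma$ the phases affect neither the preimages of the strata nor transversality, so $\mathcal Jf$ can be read as the ordinary jet $j^rf$.

A smooth map $Y$ on a compact manifold with corners $K$ is \emph{regular} if its restriction to every open face of $K$, including the interior, is transverse to the strata of $\Sigma$. Then $Y^{-1}(\Sigma)$ is Whitney stratified. Two stratified subsets of $K$ are \emph{equivalent} if a homeomorphism of $K$ maps the strata of one diffeomorphically onto those of the other.

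\subsection{Scaling Limits and Asymptotics}
We write $b_i$ for Betti numbers, $\LK_i(Z,\cdot)$ for the curvature measures recalled in Section \ref{sec:LK}, and $\LK_i(Z)=\LK_i(Z,Z)$. The first theorem is the soft part and the second is the main one.

\begin{thm}\label{thm:law}
Let $\Sigma$ be isotropic and let Assumptions \ref{ass:scal} and \ref{ass:tr} hold.
\begin{enumerate}
\item Almost surely all the $Y_n$, $n\le\infty$, are regular, and all the $Z_W(\sigma_n)$ are Whitney stratified.
\item The equivalence class of $Z_\infty$ has a discrete law. For each class, the probability that it contains $Z_n$ tends to the probability that it contains $Z_\infty$.
\item This limit is positive for the class of $(\mathcal Jf)^{-1}(\Sigma)$ whenever $f\in F_\infty$ and $\mathcal Jf$ is regular.
\item $\LK_i(Z_n)$ and $b_i(Z_n)$ converge in law to $\LK_i(Z_\infty)$ and $b_i(Z_\infty)$.
\end{enumerate}
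\end{thm}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass:scal} and \ref{ass:tr} hold, and suppose that either
\begin{itemize}
\item[(a)] $\Sigma$ is intrinsic and no $k_\infty^j$ vanishes identically, or
\item[(b)] $\Sigma$ is isotropic and $\dim V_n=\dim V_\infty$ for large $n$.
\end{itemize}
Put $v_n=\vol(S^2)/\vol(B_n)$. Then, for $i=0,1,2$:
\begin{enumerate}
\item All the expectations below are finite, and
\[
\E\LK_i(Z_W(\sigma_n))=\rho_n^i\,v_n\big(\E\LK_i(Z_\infty,\Do)+o(1)\big).
\]
\item There are $c_i\ge0$ and $C_i>0$ such that $c_iv_n\le\E b_i(Z_W(\sigma_n))\le C_iv_n$ for large $n$.
\item One can take $c_i>0$ if there is $f\in F_\infty$ such that $\mathcal Jf$ is transverse to $\Sigma$ on $\Do$ and $(\mathcal Jf)^{-1}(\Sigma)$ has a connected component $\Gamma\subset\Do$ with $b_i(\Gamma)>0$.
\end{enumerate}
\end{thm}

\begin{remark}[Comparison with the original statements]
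We refer throughout to the arXiv version of \cite{LMRS}; we have not consulted the full journal text. Theorem \ref{thm:law} and case (a) of Theorem \ref{thm:main} are the theorems of its Sections 8.2 and 8.3, with the error printed there as $O(1)$ replaced by $o(1)$. In particular, case (a) allows degenerate jets whose rank drops in the limit.

The condition $k_\infty^j\not\equiv0$ is not stated in \cite{LMRS}, where all the applications have unit variance. \emph{Without it the printed statement is false}, by Example \ref{ex:1}. Case (b) is an extension, and its rank condition cannot be omitted either, by Example \ref{ex:2}.

There are two minor differences. Our ``equivalent'' is the meaning of ``diffeomorphic'' that the isotopy lemma provides. The phase in \eqref{eq:cov} is printed in \cite{LMRS} without the factor $\frac12$.
\end{remark}

\begin{remark}[Sources of the ideas]
The method of Section \ref{sec:moments} is a Gaussian version of Yomdin's \cite{Y83,Y85,YC}. He used local Taylor polynomials and semialgebraic curves to bound near-critical values, and the Betti numbers of typical fibers, of a smooth map. Polynomial approximation was applied to type-$W$ singularities in \cite{LS21,BKL}. Moments of the number of zeros of fields with nondegenerate jets were bounded through Kac--Rice in \cite{GS,AL}. The deduction of Theorem \ref{thm:law} from the isotopy lemma follows \cite{LS19,LMRS}. The lower bound is the barrier argument of \cite{NS,GW}, in the form used in \cite{LS24,LMRS}. What we replace is the proof of (1) and of the upper bound in (2).
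\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:tools} collects deterministic facts and Section \ref{sec:moments} proves the moment bound. Theorems \ref{thm:law} and \ref{thm:main} are proved in Sections \ref{sec:limit} and \ref{sec:proof}. The Appendix contains the two examples.

\section{Stratified sets and Lipschitz--Killing curvatures}\label{sec:tools}

In this section and the next, $\Sigma\subset\R^q$ is any closed set with a finite semialgebraic Whitney stratification.

\subsection{Classical facts}
We use the following results.
\begin{itemize}
\item[(T)] \emph{Thom's isotopy lemma} \cite{Ma,GM}. Regular maps $K\to\R^q$ form a $\mC^1$-open set. Along a smooth path of regular maps the equivalence class of $Y^{-1}(\Sigma)$ is constant.
\item[(S)] \emph{Uniform finiteness, choice and monotonicity} \cite[Chapters 3, 6, 7]{vdD}. For a semialgebraic family of sets $E_a\subset\R\times\R^b$ there is $C$, independent of $a$, with the following properties. Each $E_a$ has at most $C$ components. Its projection to $\R$ is a union of at most $C$ points and open intervals, and over each of these intervals $E_a$ has a $\mC^1$ section with monotone coordinates.
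\item[(P)] \emph{Paw{\l}ucki's theorem} \cite{Pa}. If $S'\subset\overline S$ are strata with $\dim S=\dim S'+1$, then near each point of $S'$ the set $S\cup S'$ is a finite union of $\mC^1$ manifolds with common boundary $S'$.
\end{itemize}

\subsection{Curvature measures}\label{sec:LK}
By (P), the preimage $Z$ of $\Sigma$ under a regular map on a compact surface is the union of a finite graph and some of its complementary regions. The edges are smooth, and $\mC^1$ up to their ends. Let $\mu\in\{0,1,2\}$ be the number of sides of an edge that lie outside $Z$. For a metric of Gaussian curvature $\mathcal K$, the definitions in \cite{AT,LMRS} read
\begin{gather*}
\LK_2(Z,A)=\vol(Z\cap A),\qquad \LK_1(Z,A)=\frac12\int_{A\cap\text{edges}}\mu\,ds,\\
2\pi\LK_0(Z,A)=\int_{Z\cap A}\mathcal K+\int_{A\cap\{\mu=1\}}\kappa\,ds+\sum_{\text{vertices }p\in A}(2\pi-\theta_p-\pi\chi_p).
\end{gather*}
Here $\kappa$ is the inward geodesic curvature, $\theta_p$ is the total angle of $Z$ at $p$, and $\chi_p$ is the Euler characteristic of the link. The integral of $\kappa$ is the turning of the tangent, so it converges at the ends of the edges, at least as an improper integral. The Gauss--Bonnet theorem says that $\LK_0(Z)=\chi(Z)$.

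For $Z\subset S^2$ and an open cap $B$, Fubini's theorem gives
\begin{equation}\label{eq:average}
\int_{SO(3)}\LK_i(Z,gB)\,dg=\frac{\vol(B)}{\vol(S^2)}\,\LK_i(Z).
\end{equation}
If the integral of $\kappa$ is improper, first delete short end pieces of the edges. They contribute at most $o(1)(1+\#(\text{edges}\cap g\partial B))$ to the integrand, and this count is integrable in $g$ because the edges have finite length.

\subsection{Domination by numbers of components}
Put
\[
M(Z,K)=b_0(K\cap Z)+b_0(K\smallsetminus Z).
\]
This is subadditive under finite unions of the sets $K$. It does not decrease when $Z$ is pulled back by a continuous surjection onto $K$. By Alexander duality, if $Z\subset K$ is as above and $K$ is $\D$ or $S^2$, then
\begin{equation}\label{eq:alex}
b_0(Z)+b_1(Z)\le M(Z,K).
\end{equation}

For $\rho\in[0,1]$ let $\mathsf g_\rho$ be the metric on $\D$ of constant curvature $\rho^2$, in normal coordinates. Thus $\mathsf g_\rho\le\mathsf g_0$, which is Euclidean, and $B_n$ is isometric to $(\D,\rho_n^2\mathsf g_{\rho_n})$.

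\begin{lemma}\label{lem:LK}
Let $Y$ be regular on $\D$ and $Z=Y^{-1}(\Sigma)$. The numbers $\LK_i(Z)$ and $\LK_i(Z,\Do)$, computed in $\mathsf g_\rho$, depend continuously on $(Y,\rho)$. Moreover $\LK_2(Z,\Do)\le\pi$,
\[
\LK_1(Z,\Do)\le\int M(Z,\ell)\,d\ell,\qquad |\LK_0(Z,\Do)|\le M(Z,\D)+M(Z,\partial\D)+1,
\]
where $d\ell$ is Crofton's finite measure on the chords of $\D$.
\end{lemma}

\begin{proof}
By the implicit function theorem, applied near the vertices to the manifolds in (P), the edges depend continuously on $Y$ in the $\mC^1$ topology. They cross $\partial\D$ transversally. This gives continuity for $i=1,2$. For $i=0$ we have
\[
\LK_0(Z,\Do)=\chi(Z)-\frac1{2\pi}\int_{Z\cap\partial\D}\kappa\,ds-\frac1{2\pi}\sum_p(\pi-\theta_p),
\]
where $p$ runs over the endpoints of the components of $Z\cap\partial\D$. The first term is locally constant by (T), and the other two are continuous. The three terms are bounded in absolute value by $M(Z,\D)$, $1$ and $M(Z,\partial\D)$ respectively.

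Almost every chord $\ell$ avoids the vertices and crosses the edges transversally. The sum of $\mu$ over the crossings is then at most $2b_0(Z\cap\ell)$, so Crofton's formula gives the bound on $\LK_1$.
\end{proof}

\section{The moment bound}\label{sec:moments}

Let $V\subset\R^q$ be a linear subspace transverse to the strata of $\Sigma$, and let $Q=[0,1]^d$. A centered Gaussian field $Y\colon Q\to V$ is \emph{$c$-nondegenerate} if $\Var(\nu\cdot Y(x))\ge c^2>0$ for all $x\in Q$ and all unit vectors $\nu\in V$. Nothing is required of the derivatives of $Y$.

\subsection{Gaussian polynomials}
Call a map $P\colon Q\to V$ \emph{$\e$-critical} if there are an open face $F$ of $Q$, a stratum $S$, and $(x,u,\nu)\in F\times V\times V$ such that
\begin{equation}\label{eq:crit}
\begin{gathered}
|u|\le\e,\qquad y:=P(x)+u\in S,\\
|\nu|=1,\qquad \nu\perp T_yS\cap V,\qquad \|\nu\cdot d_x(P|_F)\|\le\e.
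\end{gathered}
\end{equation}

If $P$ is not $\e$-critical, then every $Y\colon Q\to V$ with $\|Y-P\|_{\mC^1}\le\e$ is regular. Indeed, suppose that $Y|_F$ is not transverse to $S$ at $x$, and let $y=Y(x)$. Since $V+T_yS=\R^q$, the subspace $(T_yS\cap V)+d_xY(T_xF)$ is not all of $V$. A unit vector $\nu\in V$ orthogonal to it satisfies \eqref{eq:crit}, with $u=y-P(x)$.

\begin{lemma}\label{lem:poly}
If $P\colon Q\to V$ is a $c$-nondegenerate Gaussian polynomial map of degree at most $m$, then
\[
\P\{P\text{ is $\e$-critical}\}\le C\e/c,
\]
where $C$ depends only on $m$, $d$ and $\Sigma$.
\end{lemma}

\begin{proof}
Write $P=\sum_{j=1}^D\gamma_jH_j$, where the $\gamma_j$ are independent standard normal variables, the $H_j$ are deterministic $V$-valued polynomials, and $D=D(m,d,q)$. For all $x$ and all unit $\nu\in V$ we have $\sum_j(\nu\cdot H_j(x))^2\ge c^2$, so for some $j$
\begin{equation}\label{eq:H}
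|\nu\cdot H_j(x)|\ge c/\sqrt D.
\end{equation}
Fix $j$, $F$ and $S$, and condition on all the coefficients except $t=\gamma_j$. Then $P=P_t=P_0+tH_j$. It suffices to show that the set $T$ of those $t$ for which \eqref{eq:crit} and \eqref{eq:H} have a solution has length at most $C\e/c$.

The solutions $(t,x,u,\nu)$ form a semialgebraic family with parameters $P_0,H_j,V,\e,c$. By (S), $T$ consists of boundedly many points and intervals, and on each interval there is a $\mC^1$ solution $(x(t),u(t),\nu(t))$ with monotone coordinates. The curve $y(t)=P_t(x(t))+u(t)$ lies in $S\cap V$, so
\[
0=\nu\cdot\dot y=\nu\cdot H_j(x)+\nu\cdot d_xP_t(\dot x)+\nu\cdot\dot u .
\]
Hence $c/\sqrt D\le\e|\dot x|+|\dot u|$. By monotonicity, $\int|\dot x|\,dt\le d$ and $\int|\dot u|\,dt\le2q\e$. The interval therefore has length at most $(d+2q)\sqrt D\,\e/c$.
\end{proof}

\subsection{Smooth fields}

\begin{prop}\label{prop:moments}
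A smooth $c$-nondegenerate Gaussian field $Y\colon Q\to V$ is almost surely regular. For every $p\ge1$, the moment $\E\,M(Y^{-1}(\Sigma),Q)^p$ is bounded by a constant that depends only on $p,d,c,\Sigma$ and on bounds for finitely many derivatives of the covariance of $Y$.
\end{prop}

\begin{proof}
Fix $m>d(p+1)$. Divide $Q$ into $L^d$ cubes $a+L^{-1}Q$. Put $Y_a(x)=Y(a+x/L)$ for $x\in Q$, and let $P_a$ be the Taylor polynomial of $Y_a$ of degree $m$ at $0$. Then
\[
\|Y_a-P_a\|_{\mC^1}\le\Lambda L^{-m-1},\qquad\Lambda:=C\|Y\|_{\mC^{m+1}}.
\]
By the Sobolev embedding and Gaussianity, each moment of $\Lambda$ is bounded in terms of the covariance. In particular all the $P_a$ are $\frac c2$-nondegenerate once $L\ge L_0$, where $L_0$ depends only on the data in the statement.

Take $\e=L^{-m}$. By Markov's inequality and Lemma \ref{lem:poly}, outside an event of probability at most $C'L^{d-m}$ we have $\Lambda\le L$ and no $P_a$ is $\e$-critical. Then the segment from $P_a$ to $Y_a$ consists of regular maps, for every $a$. So $Y$ is regular, and (T) and (S) give
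\[
M(Y^{-1}(\Sigma),Q)\le\sum_aM(Y_a^{-1}(\Sigma),Q)=\sum_aM(P_a^{-1}(\Sigma),Q)\le C''L^d.
\]
We have shown that, for all $L\ge L_0$,
\[
\P\big\{Y\text{ is not regular, or }M(Y^{-1}(\Sigma),Q)>C''L^d\big\}\le C'L^{d-m}.
\]
Since $m-d>dp$, both claims follow.
\end{proof}

Nondegeneracy survives composition with any smooth map from a cube. Using polar or affine parametrizations, we may therefore replace $Q$ in the proposition by $\D$, by $\partial\D$, by the product of $\D$ and a cube, or by a chord of $\D$. The constants are uniform over the chords.

\section{The rescaled field and convergence in distribution}\label{sec:limit}

\begin{lemma}\label{lem:limit}
Under Assumption \ref{ass:scal}, $\xi_n$ and $Y_n$ converge in law in $\mC^\infty(\D)$ to $\xi_\infty$ and $Y_\infty$, and their covariances converge in $\mC^\infty$. For $n\le\infty$ and $z\in\D$, the vector $Y_n(z)$ has the law of $j_0^r\xi_n$.
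\end{lemma}

\begin{proof}
Let $L_a$ be the generator of $R_a$. Then $g_z=\exp A_z$ with $A_{x+iy}=xL_2-yL_1$, and $[A_z,A_w]=-\Im(z\bar w)L_3$. The map $(v,t)\mapsto g_vR_3(t)$ is a diffeomorphism of $\{|v|<\pi\}\times\R/2\pi\mathbb Z$ onto $\{g:ge_3\ne-e_3\}$. The Baker--Campbell--Hausdorff formula therefore gives
\[
g_{\rho z}g_{\rho w}=g_{\rho u}R_3(\rho^2\psi),
\]
where $u,\psi$ are smooth functions of $(\rho,z,w)\in[0,1]\times\D^2$, $|u|\le2$, and at $\rho=0$ we have $u=z+w$ and $\psi=-\frac12\Im(z\bar w)$. For each component it follows that
\begin{align*}
\E\big[\xi_n(-z)\overline{\xi_n(w)}\big]&=k_n(\rho_n|u|)\,e^{is_n\rho_n^2\psi},\\
X_n(g_{\rho_nz}g_{\rho_nw})&=e^{-is_n\rho_n^2\psi}\,\xi_n(u).
\end{align*}
On even functions the map $f\mapsto f(|\cdot|)$ is $\mC^\infty$-continuous, as one sees by iterating $f'(t)/t=\int_0^1f''(\tau t)\,d\tau$. So the first identity shows that the covariances of $\xi_n$ converge in $\mC^\infty$ to \eqref{eq:cov}. By the Sobolev embedding each $\E\|\xi_n\|_{\mC^m}$ is bounded in $n$. Hence $(\xi_n)$ is tight and converges in law.

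The second identity shows that $Y_n$ is obtained from $\xi_n$ by a linear differential operator whose coefficients converge in $\mC^\infty$ to those of $\mathcal J$. This gives the convergence of $Y_n$. The last claim follows from isotropy for finite $n$, and it passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
By the lemma, $Y_n$ takes values in $V_n$ and is $c$-nondegenerate for some $c=c(n)>0$. Proposition \ref{prop:moments} gives (1), since finitely many rotated copies of $\mathring B_n$ cover $S^2$.

By (T), the regular maps in $\mC^\infty(\D,\J)$ split into open sets according to the class of $Y^{-1}(\Sigma)$. By separability there are countably many of these sets. Their boundaries contain no regular map, so they are null for the law of $Y_\infty$. This gives (2). Item (3) follows from the definition of the support, and (4) from Lemma \ref{lem:LK} and the continuous mapping theorem.
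\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Step 1: Uniform integrability}
We claim that
\begin{equation}\label{eq:UI}
\sup_{n,K}\E\,M(Z_n,K)^2<\infty,
\end{equation}
where $K$ ranges over $\D$, $\partial\D$ and the chords of $\D$. Proposition \ref{prop:moments} covers any finite set of indices, so we may take $n$ large.

In case (b), the covariance matrices of $j_0^r\xi_n$ converge and have the same rank as their limit. Their nonzero eigenvalues are thus bounded below. So the $Y_n$ are $c$-nondegenerate with a common $c$, and the proposition gives \eqref{eq:UI}.

In case (a) the rank may drop, and we apply the proposition to simpler fields. We have $k_\infty^j(0)>0$ for all $j$, so the fields $\xi_n\colon\D\to\C^N$ are $c$-nondegenerate with a common $c$. This settles $r=0$. Let $r\ge1$, and let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\C^N$.

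If $d_0|f|^2\ne0$, a unitary change of frame turns the germ $f$ into $|f|\mathbf e_1$, and a change of coordinates turns this into $(|f(0)|+x)\mathbf e_1$. For such germs, therefore, $j_0^rf\in\Sigma$ if and only if $|f(0)|$ belongs to a fixed semialgebraic set $I\subset(0,\infty)$. Put $\Sigma^0=\{|f(0)|\in\bar I\}$. Since $\Sigma$ is closed,
\begin{equation}\label{eq:sandwich}
\Sigma^0\subset\Sigma\subset\Sigma^0\cup\{d_0|f|^2=0\}.
\end{equation}
Let $Z_n^0=\{|\xi_n|\in\bar I\}$ and $E_n=Z_n\smallsetminus Z_n^0$. Then
\[
M(Z_n,K)\le M(Z_n^0,K)+2\,\#E_n .
\]
Proposition \ref{prop:moments}, applied to $\xi_n$, bounds $M(Z_n^0,K)$ and $\#\xi_n^{-1}(0)$ in $L^2$. It remains to count the points of $E_n$ where $\xi_n\ne0$. There are two possibilities.

\smallskip
\emph{Suppose that $(k_\infty^j)''(0)\ne0$ for all $j$.} Write the $1$-jet part of $Y_n$ as $(\eta,\nabla_1\eta,\nabla_2\eta)$, where $\eta=\xi_n$ is viewed in $\R^{2N}$. For $l\le2N$, $z\in\D$ and $\omega\in[-1,1]^{2N}$ with $\omega_l=1$, put
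\[
G_l(z,\omega)=\big((\eta_h-\omega_h\eta_l)_{h\ne l},\ \omega\cdot\nabla_1\eta,\ \omega\cdot\nabla_2\eta\big)\in\R^{2N+1}.
\]
By \eqref{eq:sandwich}, each point to be counted yields a zero of some $G_l$: take $|\eta_l|$ maximal and $\omega=\eta/\eta_l$.

At each point $\eta$ is independent of $\nabla\eta$, because $(k_n^j)'(0)=0$. For a unit vector $v\in\R^2$, the complex components of $\nabla_v\eta$ are independent and circular, with variances tending to $-(k_\infty^j)''(0)>0$. Since $|\omega|\ge1$, the $G_l$ are $c$-nondegenerate with $c$ independent of $n$. Their domain has dimension $2N+1$. Proposition \ref{prop:moments}, with the set $\{0\}$, shows that their zeros are finite in number and bounds this number in $L^2$.

\smallskip
\emph{Suppose that $(k_\infty^j)''(0)=0$ for some $j$.} We show that there is nothing to count. Along each diameter $\xi_\infty^j$ is stationary and its derivative has variance zero. So $\xi_\infty^j$ is a random constant, of positive variance.

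Assume that $j_0^rf\in\Sigma\smallsetminus\Sigma^0$ and $a=|f(0)|>0$. Apply a constant unitary map, and let $t\to0$ in $f(t\,\cdot)$. This shows that the constant jet $y=a\mathbf e_j$ belongs to $\Sigma\smallsetminus\Sigma^0$. It also belongs to $V_\infty$. By \eqref{eq:sandwich}, the function $f\mapsto\partial_x|f|^2(0)$ vanishes on $\Sigma$ near $y$. Its differential at $y$ is the nonzero form $f\mapsto2a\,\Re\,\partial_xf^j(0)$. This form annihilates both $V_\infty$ and the tangent space of the stratum through $y$, contradicting Assumption \ref{ass:tr}.

This proves \eqref{eq:UI}.

\subsection{Step 2: Lipschitz--Killing curvatures}
Compute $\LK_i(Z_n,\Do)$ in the metric $\mathsf g_{\rho_n}$. By Lemmas \ref{lem:LK} and \ref{lem:limit} and the regularity of $Y_\infty$, it converges in law to $\LK_i(Z_\infty,\Do)$. By Lemma \ref{lem:LK} and \eqref{eq:UI}, it is bounded in $L^2$. So the expectations converge. Taking expectations in \eqref{eq:average} and using isotropy, we get
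\[
\E\LK_i(Z_W(\sigma_n))=v_n\,\E\LK_i(Z_W(\sigma_n),\mathring B_n)=\rho_n^i\,v_n\,\E\LK_i(Z_n,\Do).
\]
This proves (1).

\subsection{Step 3: Betti numbers}
Cover $S^2$ by $O(v_n)$ rotated copies of $B_n$. Subadditivity, isotropy and \eqref{eq:UI} give $\E\,M(Z_W(\sigma_n),S^2)=O(v_n)$. Together with \eqref{eq:alex} and $b_2\le1$, this proves (2) with $c_i=0$.

Let $f$ and $\Gamma$ be as in (3). Choose a compact surface with boundary $U\subset\Do$ that contains $\Gamma$ in its interior and no other point of $(\mathcal Jf)^{-1}(\Sigma)$. By (T) on $U$, the map $\mathcal Jf$ has an open neighborhood $O$ such that, for $Y\in O$, the set $Y^{-1}(\Sigma)$ has a component in the interior of $U$ homeomorphic to $\Gamma$. Since $f\in F_\infty$,
\[
\liminf_n\P\{Y_n\in O\}\ge\P\{Y_\infty\in O\}>0.
\]
The sphere contains at least $v_n/4$ disjoint copies of $B_n$. Hence $\E b_i(Z_W(\sigma_n))\ge\frac14v_n\P\{Y_n\in O\}$, which proves (3). \qed

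\appendix
\section{The conditions in (a) and (b) cannot be omitted}

Let $r=1$, let all spins be zero, and let $\rho_n=1/n$. For $N=1$ consider the intrinsic type
\[
\Sigma_*=\{|f(0)|\ge1,\ d_0|f|^2=0\},
\]
and write $Z_*(\sigma)$ for the corresponding set of critical points of $|\sigma|$. Let $\gamma$ be a standard complex Gaussian variable and $T_\ell$ an independent complex random spherical harmonic of degree $\ell$ and unit variance. For $a,\e>0$ the field $\sigma=a\gamma+\e T_\ell$ has a nondegenerate $1$-jet, so $Z_*(\sigma)$ is almost surely finite. As $\e\to0$,
\[
(|\sigma|^2-a^2|\gamma|^2)/(2a\e)\longrightarrow\Re(\bar\gamma T_\ell)\quad\text{in }\mC^2(S^2).
\]
Given $\gamma$, the limit is a multiple of a real random spherical harmonic. It is almost surely a Morse function, and its expected number of critical points is $\frac2{\sqrt3}\ell^2+O(1)$ by \cite[Proposition 1.1]{CMW}. Nondegenerate critical points persist, so for large $\ell$ Fatou's lemma gives
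\[
\liminf_{\e\to0}\E\,\#Z_*(\sigma)\ge\P\{a|\gamma|>1\}\,\ell^2 .
\]
Thus, given any $a_n>0$, we can choose $\ell_n\ge2$ and then $\e_n\le\ell_n^{-n}$ so that $\E\,\#Z_*(a_n\gamma+\e_nT_{\ell_n})$ grows as fast as we like. The contribution of $\e_nT_{\ell_n}$ to the rescaled covariance tends to zero in $\mC^\infty$.

\begin{example}\label{ex:1}
Take $\Sigma=\Sigma_*$ and $a_n=1/n$. Assumption \ref{ass:scal} holds with $k_\infty\equiv0$. Assumption \ref{ass:tr} holds because $V_n=\J$, while $V_\infty=\{0\}$ does not meet $\Sigma_*$. Yet we can arrange that $\E\LK_0(Z_W(\sigma_n))=\E b_0(Z_W(\sigma_n))\ge nv_n$. So (2) fails, and (1) fails even with an error $O(1)$.
\end{example}

\begin{example}\label{ex:2}
Take $N=2$, $\sigma_n^1=\gamma'+T_1'$ and $\sigma_n^2=\gamma+\e_nT_{\ell_n}$, where primes denote independent copies. Take the isotropic type $\Sigma=\{\|d_0f^1\|\ge1\}\times\Sigma_*$. Both limiting covariances are positive constants. Again $V_n=\J$, while $V_\infty$ consists of the constant jets and does not meet $\Sigma$. By independence and isotropy,
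\[
\E\,\#Z_W(\sigma_n)=\P\{\|d_0\xi_n^1\|\ge1\}\;\E\,\#Z_*(\sigma_n^2).
\]
The first factor is positive and does not depend on $\ell_n$ or $\e_n$, so the product can again be made larger than $nv_n$.
\end{example}

\end{document}
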